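\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\eh}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Rec}{\mathcal R}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Bounding Genetic Novelty from Any Sample:\\ Barcodes of Galled Trees and General Phylogenetic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesnick, Rabad\'an, and Rosenbloom proved that the first persistence barcode of an evolutionary history bounds its novelty profile from below, and that the higher barcodes are empty. Their theorem requires that the history be indexed by a galled tree and that every ancestor be sampled. We prove bounds, without error terms, that dispense with both requirements.

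For any sample of a history indexed by a galled tree, we assign the intervals of the first barcode to recombinants so that the intervals assigned to a recombinant have total length at most half its novelty. Every integer partition of the novelty gives a case of equality. The higher barcodes of every sample are empty, contrary to a conjecture of the same authors.

For any sample of a history indexed by a graph of level $k$, the barcodes are empty in degrees above $k$. In the remaining positive degrees we give a sharp bound on interval length in terms of the novelty profile. We also bound the total length of the first barcode and, for complete samples, its number of intervals, in each case with the optimal exponent of $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Recombination and Novelty Profiles}
An organism produced by recombination draws its genome from two parents. The result may be almost a copy of a genome already in the population, or it may be far from all of them. A count of recombination events does not distinguish these cases. Lesnick, Rabad\'an, and Rosenbloom \cite{LRR} introduced the \emph{novelty profile} in order to do so. For a history $\eh$, this is a decreasing list $\T(\eh)$ of genetic distances, with one entry for each recombinant. We call its sum $\nu(\eh)$ the \emph{total novelty}.

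The history itself is not observed. One sees a sample $S$ of its organisms, from which most ancestors are usually missing. The problem is to say what $S$ reveals about $\T(\eh)$.

\subsection{Prior Topological Work on Recombination}
Chan, Carlsson, and Rabad\'an \cite{CCR} proposed to study $S$ through its Vietoris--Rips barcodes $\B_i(S)$. They showed that if there is no recombination, then $\B_i(S)=\emptyset$ for all $i\ge1$ and all samples $S$.

The main theorem of \cite{LRR} concerns \emph{galled trees}, the phylogenetic graphs in which no two cycles share an edge. If $\eh$ is indexed by a galled tree and $S$ is the whole history, it gives an injection from $\B_1(S)$ to the set of recombinants, under which no interval is longer than the novelty of its image. It also gives $\B_i(S)=\emptyset$ for $i\ge2$ \cite[Theorem 6.25]{LRR}.

For proper subsamples the first conclusion is false, and the second was conjectured to be false too \cite[Example 6.26]{LRR}. Stability yields approximate versions for other samples and other graphs \cite[Section 7]{LRR}. However, these say nothing about intervals shorter than twice the Gromov--Hausdorff distance from the sample to the history, a quantity which is unobserved and can be large. For histories with just two recombinants, \cite[Section 9.3]{LRR} asks whether the first barcode has at most two intervals, in which degrees the barcodes must be empty, and how long the intervals can be.

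\subsection{Lower Bounds from Arbitrary Samples}
We keep the normalization of \cite{LRR}, in which a simplex of diameter $2r$ appears at scale $r$. Write $\|\B\|$ for the sum of the lengths of the intervals in a barcode $\B$. Our first result removes the sampling assumption (see Theorem~\ref{thm:galled}).

\begin{thmA}
Let $S$ be any sample of a history $\eh$ indexed by a galled tree.
\begin{enumerate}[(i)]
\item The intervals of $\B_1(S)$ can be assigned to recombinants so that those assigned to each recombinant have total length at most half its novelty. In particular, $\|\B_1(S)\|\le\frac12\nu(\eh)$. For the complete sample the assignment is injective.
\item $\B_i(S)=\emptyset$ for $i\ge2$.
\end{enumerate}
\end{thmA}

For the complete sample this is the theorem of \cite{LRR}, with its constant halved. Part (ii) disproves the conjecture above. Part (i) is best possible: for any positive integers $\epsilon_1,\dots,\epsilon_m$, a single recombinant of novelty $\sum_j\epsilon_j$ can produce $m$ intervals of lengths $\epsilon_j/2$ (Example~\ref{ex:partition}).

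Our second result also removes the assumption on the graph. A \emph{block} of a graph is a maximal connected subgraph without a cut vertex. The \emph{level} of a phylogenetic graph is the largest number of recombinants in a block, so galled trees are the graphs of level at most one. Each block has its own novelty profile, and together these make up $\T(\eh)$. The following is Theorem~\ref{thm:general}.

\begin{thmB}
Let $S$ be any sample of a history $\eh$ indexed by a graph of level $k\ge1$.
\begin{enumerate}[(i)]
\item If $i\ge1$ and $\B_i(S)$ has an interval of length $\ell$, then some block has a novelty profile $\tau_1\ge\tau_2\ge\cdots$ with $\sum_{j\ge i}\tau_j\ge2\ell$. In particular, $\B_i(S)=\emptyset$ for $i>k$.
\item $\|\B_1(S)\|\le k\,\nu(\eh)$.
\item For the complete sample, the number of intervals in $\B_1(S)$ is at most $(5k-3)/2$ times the number of recombinants.
\end{enumerate}
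\end{thmB}

Equality occurs in (i) for all $1\le i\le k$. In (ii), $k$ cannot be replaced by $O(k^{1-\epsilon})$ for any $\epsilon>0$, and (iii) is optimal up to a constant factor. For two recombinants, the three questions of \cite{LRR} are answered as follows. The first barcode can have three intervals (Example~\ref{ex:three}). The positive degrees in which the barcode must be empty are exactly those above two. Interval lengths are at most $(\tau_1+\tau_2)/2$ in degree one and $\tau_2/2$ in degree two.

\subsection{Other Related Work}
The behavior of Vietoris--Rips filtrations under wedge sums was determined in \cite{LRR} and \cite{gluings}. G\'omez \cite{Gomez} extended this to subsets of wedge sums, and obtained a decomposition of homology over the blocks of the tight span. Our reduction to blocks (Proposition~\ref{prop:blocks}) is a variant of his result. What is new here is the analysis inside a block. Bleher et al.\ \cite{BGMNO} have recently used a related block decomposition to study hyperbolicity distributions, with applications to genomic data. We know of no bounds on novelty profiles in terms of barcodes other than those of \cite{LRR}.

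We borrow several further tools. Our weighted filtrations are those of Anai et al.\ \cite{DTM} with exponent one. Induction through the link of a vertex is a standard way to bound Vietoris--Rips homology; see \cite{Goff}. Our count of intervals is modeled on the relation between the first barcode and the relative neighborhood graph \cite{KMRT}. The point set in Example~\ref{ex:codes} is due to Karthik and Manurangsi \cite{KM}.

\subsection{Mathematical Contributions}
We put the missing ancestors back into the filtration, giving each a weight equal to its distance from the sample. This leaves the barcodes unchanged. Theorem A then reduces to a sharp inequality for the total persistence of a weighted line with one extra point (Theorem~\ref{thm:linear}). In place of the discrete gradient fields of \cite{LRR}, its proof uses an explicit homology basis and two different estimates for the lifetimes of the basis elements. Part (i) of Theorem B comes from showing that each recombinant with a new genome raises the homological dimension of weighted filtrations by at most one.

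\subsection*{Outline}
Section~\ref{sec:histories} contains the combinatorics of histories and uses no topology. Section~\ref{sec:prelim} treats weighted filtrations. Theorems A and B are proved in Sections~\ref{sec:galled} and~\ref{sec:general}, each followed by examples showing sharpness. Section~\ref{sec:discussion} describes what remains open.

\section{Evolutionary Histories and Novelty Profiles}\label{sec:histories}

\subsection{Histories and Clone Trees}
A \emph{phylogenetic graph} is a finite simple directed acyclic graph $G$ with in-degrees at most two, in which exactly one vertex, the \emph{root}, has in-degree zero. Vertices with one parent are \emph{clones}, and vertices with two are \emph{recombinants}. We write $V$ for the vertex set and $\Rec^G$ for the set of recombinants.

\begin{definition}[History]
A \emph{history} $\eh$ indexed by $G$ gives each vertex $v$ a finite set $\eh_v$ of \emph{mutations}, subject to three conditions.
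\begin{enumerate}[1.]
\item A clone carries every mutation of its parent.
\item Each mutation has exactly one \emph{origin}, meaning a vertex which carries it although none of its parents does.
\item A recombinant $p$ with parents $u,v$ satisfies $\eh_u\cap\eh_v\subseteq\eh_p\subseteq\eh_u\cup\eh_v$.
\end{enumerate}
A \emph{sample} is a nonempty subset $S\subseteq V$. It is \emph{complete} if $S=V$.
\end{definition}

In \cite{LRR}, condition 2 is expressed through a minimum element of the set of carriers, and is explained as meaning that a mutation arises only once. We use this meaning directly. By passing repeatedly to a parent that carries the mutation, one sees that every carrier equals the origin or descends from it.

A mutation \emph{separates} $u$ and $v$ if exactly one of them carries it. Let $d(u,v)$ be the number of such mutations; this is a pseudometric on $V$. For a pseudometric space $P$, we write $P=P'\vee_oP''$ if $P=P'\cup P''$, $P'\cap P''=\{o\}$, and $d(x,y)=d(x,o)+d(o,y)$ for all $x\in P'$ and $y\in P''$.

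The \emph{clone forest} $F$ is obtained from $G$ by deleting the edges into recombinants. If there are $k$ recombinants, $F$ has $k+1$ components $T_0,\dots,T_k$, the \emph{clone trees}. Their roots are the root $p_0$ of $G$ and the recombinants $p_1,\dots,p_k$. We number them so that $j<l$ whenever $p_j$ is a proper ancestor of $p_l$. We identify each clone tree with its vertex set, and put $V_l=T_0\cup\dots\cup T_l$.

\begin{lemma}\label{lem:clone}\mbox{}
\begin{enumerate}[(i)]
\item A mutation separates the endpoints of at most one edge of $F$. Hence $d$ is additive along paths in each $T_l$.
\item For $l\ge1$ we have $V_l=(V_{l-1}\cup\{p_l\})\vee_{p_l}T_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a mutation separates a clone from its parent, the clone is its origin. This proves (i). A directed path from $p_l$ to another clone tree $T_j$ must enter that tree at $p_j$, which forces $j>l$. Thus a mutation which is not constant on $T_l$, having its origin in $T_l\setminus\{p_l\}$, is absent from $V_{l-1}\cup\{p_l\}$. So every mutation is constant on one of the two sets in (ii), and (ii) follows by summing over mutations.
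\end{proof}

\subsection{The Novelty Profile}
\begin{definition}[Novelty Profile {\cite[Definition 3.8]{LRR}}]\label{def:novelty}
Among the spanning trees of the complete graph on $V$ which contain $F$, let $\Theta$ have least total length with respect to $d$. The \emph{novelty profile} $\T(\eh)$ is the list $\tau_1(\eh)\ge\dots\ge\tau_k(\eh)$ of lengths of the edges of $\Theta\setminus F$. The \emph{total novelty} is $\nu(\eh)=\sum_j\tau_j(\eh)$.
\end{definition}

The list does not depend on the choice of $\Theta$. In \cite{LRR} it is called the topological novelty profile. It is entrywise at most the temporal profile defined there, with equality for galled trees, so our lower bounds apply to both.

\subsection{Decomposition into Blocks}
Cut vertices and blocks always refer to the underlying undirected graph.

\begin{lemma}\label{lem:cut}
Let $o$ be a cut vertex of $G$, and let $C$ be a component of $G-o$ not containing the root. Let $G'$ and $G''$ be the subgraphs induced on $V'=V\setminus C$ and $V''=C\cup\{o\}$. Then $G'$ and $G''$ are phylogenetic graphs, $\Rec^G=\Rec^{G'}\sqcup\Rec^{G''}$, and $\eh$ restricts to histories $\eh'$ and $\eh''$ on them. Moreover $V=V'\vee_oV''$, and $\T(\eh)$ is the multiset union of $\T(\eh')$ and $\T(\eh'')$.
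\end{lemma}

\begin{proof}
Every vertex of $C$ descends from $o$, so no edge points from $C$ to $o$. Thus $o$ is the root of $G''$, and apart from this, vertices of $G'$ and $G''$ have the same parents as in $G$. A mutation with origin in $C$ is absent from $V'$. Any other mutation is constant on $V''$, by induction along directed paths from $o$. It follows that both restrictions are histories and that $V=V'\vee_oV''$.

Suppose $\Theta$ has an edge $xy$ with $x\in V'\setminus\{o\}$ and $y\in C$. This edge is not in $F$. After it is deleted, one of $xo$ and $oy$ reconnects the tree, and neither is longer than $xy$. We may therefore take $\Theta$ to be a union of spanning trees of $V'$ and $V''$. Each of these has least length among those containing the corresponding clone forest.
\end{proof}

By repeated use of Lemma~\ref{lem:cut}, each block $L$ of $G$ is a phylogenetic graph carrying a history $\eh^L$. The space $V$ is an iterated wedge of the vertex sets $V(L)$, the sets $\Rec^L$ partition $\Rec^G$, and $\T(\eh)$ is the union of the lists $\T(\eh^L)$. The \emph{level} of $G$ is $\max_L|\Rec^L|$, and $G$ is a \emph{galled tree} if its level is at most one.

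A block with no recombinant is a tree. A block $L$ with one recombinant $p$ has equally many edges and vertices, so it is a cycle. Its clone trees are $\{p\}$ and the path $L-p$. The only entry of $\T(\eh^L)$ is then
\[\N(p):=\min\{d(p,v)\mid v\in V(L),\ v\ne p\},\]
the \emph{novelty} of $p$.

\section{Topological Preliminaries}\label{sec:prelim}

Homology has coefficients in a fixed field. All pseudometric spaces are finite.

\subsection{Weighted Vietoris--Rips Filtrations}
\begin{definition}[Weighted Filtration]
A \emph{weight} on a pseudometric space $P$ is a function $w:P\to[0,\infty]$ which is not identically $\infty$. Put
\[d_w(x,y)=w(x)+d(x,y)+w(y).\]
For real $t$, the complex $K(P,w)_t$ consists of the nonempty sets $\sigma\subseteq P$ with $d_w(x,y)\le t$ for all $x,y\in\sigma$, including $x=y$. For $i\ge1$, let $\hB_i(P,w)$ be the barcode of $t\mapsto H_i(K(P,w)_t)$. We call $w$ \emph{Lipschitz} if it is finite and $|w(x)-w(y)|\le d(x,y)$ for all $x,y$.
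\end{definition}

These barcodes consist of finitely many bounded intervals $[a,b)$, and
\[\|\hB_i(P,w)\|=\int_0^\infty\dim H_i(K(P,w)_t)\,dt.\]
Setting the weight to $\infty$ outside a subset gives the full subcomplex on that subset. The link of a vertex is the full subcomplex on its neighbors.

For a sample $S$, let $w_S$ be $0$ on $S$ and $\infty$ elsewhere. The Vietoris--Rips complex of $S$ at scale $r$, in the convention of \cite{LRR}, is $K(V,w_S)_{2r}$. Thus \emph{$\B_i(S)$ is obtained from $\hB_i(V,w_S)$ by halving all endpoints}.

\begin{lemma}\label{lem:regular}
For any weight $w$, the function $\bar w(x)=\min_y(w(y)+d(x,y))$ is a Lipschitz weight, and each inclusion $K(P,w)_t\subseteq K(P,\bar w)_t$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Clearly $\bar w$ is Lipschitz and $\bar w\le w$. Let $\rho(x)$ attain the minimum defining $\bar w(x)$. The triangle inequality gives
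\[d_w(\rho x,\rho y)\le d_{\bar w}(x,y),\qquad d_w(\rho x,y)\le d_w(x,y),\qquad d_{\bar w}(\rho x,y)\le d_{\bar w}(x,y).\]
So $\rho$ defines a simplicial map $K(P,\bar w)_t\to K(P,w)_t$. Also, if $\sigma$ is a simplex of either complex, then $\sigma\cup\rho(\sigma)$ is a simplex of the same complex. Both composites of $\rho$ with the inclusion are therefore contiguous to the identity.
\end{proof}

In particular, the barcodes of a sample depend only on its set of genomes, so passing from the metric space of \cite{LRR} to the pseudometric space $V$ changes nothing.

\begin{lemma}\label{lem:triangle}
Let $w$ be Lipschitz, let $x,y,z\in P$, and put $\delta=d(x,y)+d(y,z)-d(x,z)$. Then $\{x,y,z\}\in K(P,w)_t$ for all $t\ge d_w(x,z)+\delta$.
\end{lemma}

\begin{proof}
From $w(y)\le d(y,z)+w(z)$ we get $d_w(x,y)\le d_w(x,z)+\delta$. The same holds for $d_w(y,z)$. Finally, $d_w(u,u)\le d_w(u,v)$ for all $u,v$.
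\end{proof}

\subsection{Reduction to Blocks}
The next proof is that of \cite[Proposition 6.7]{LRR}, with weights added.

\begin{lemma}\label{lem:wedge}
If $P=P'\vee_oP''$ and $w$ is Lipschitz, then $\hB_i(P,w)=\hB_i(P',w)\sqcup\hB_i(P'',w)$ for $i\ge1$.
\end{lemma}

\begin{proof}
The simplices of $K(P,w)_t$ outside $K(P',w)_t\cup K(P'',w)_t$ are those which meet both $P'\setminus\{o\}$ and $P''\setminus\{o\}$. If $\sigma$ is one of them and $o\notin\sigma$, then $\sigma\cup\{o\}$ is a simplex, by Lemma~\ref{lem:triangle} with $y=o$ and $\delta=0$. Removing the pairs $(\sigma,\sigma\cup\{o\})$ in order of decreasing dimension collapses $K(P,w)_t$ onto the union. The two members of the union meet in at most one vertex. Their inclusions therefore give a direct sum decomposition of $H_i(K(P,w)_t)$, natural in $t$.
\end{proof}

\begin{corollary}[cf.\ \cite{CCR}]\label{cor:tree}
If $P$ is the vertex set of a tree and $d$ is additive along its paths, then $\hB_i(P,w)=\emptyset$ for every weight $w$ and all $i\ge1$.
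\end{corollary}

\begin{proof}
Replace $w$ by $\bar w$, and write $P$ as an iterated wedge of spaces with at most two points.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $S$ be a sample of a history, and let $w(v)=d(v,S)$. For $i\ge1$, the barcode $\B_i(S)$ is obtained by halving the endpoints in $\bigsqcup_L\hB_i(V(L),w)$, where $L$ runs over the blocks with at least one recombinant.
\end{proposition}

\begin{proof}
We have $w=\bar w_S$. Apply Lemmas~\ref{lem:regular}, \ref{lem:cut} and~\ref{lem:wedge}, and discard the other blocks by Corollary~\ref{cor:tree}.
\end{proof}

\section{Barcodes of Samples from Galled Trees}\label{sec:galled}

\subsection{Weighted Filtrations of Almost Linear Spaces}
Following \cite{LRR}, call $P$ \emph{almost linear}, with distinguished point $p$, if its other points can be labeled $1,\dots,n$ so that $d(i,j)=|x_i-x_j|$ for some real numbers $x_1\le\dots\le x_n$. We assume $n\ge1$.

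\begin{theorem}[Total Persistence of a Weighted Almost Linear Space]\label{thm:linear}
Let $P$ be almost linear with distinguished point $p$, and let $w$ be a Lipschitz weight on $P$. Then $\hB_i(P,w)=\emptyset$ for $i\ge2$, and
\[\|\hB_1(P,w)\|\le d(p,P\setminus\{p\}).\]
\end{theorem}

Two lemmas prepare the proof. Put
\[f_i=d(p,i),\qquad g_i=d_w(p,i),\qquad u_i=x_i+w(i).\]
Since $w$ is Lipschitz, both $u_i$ and $x_i-w(i)$ are nondecreasing in $i$. For $i\le j$ we have $d_w(i,j)=u_j-(x_i-w(i))$. Hence
\begin{equation}\label{eq:monotone}
d_w(i',j')\le d_w(i,j)\qquad\text{whenever } i\le i'\le j'\le j.
\end{equation}

\begin{definition}[Active Gap]
A pair $(a,b)$ with $1\le a<b\le n$ is a \emph{gap} at scale $t$ if $g_a,g_b\le t$ and $g_i>t$ for $a<i<b$. It is \emph{active} at $t$ if, in addition, $d_w(a,b)>t$ and $d_w(i,i+1)\le t$ for $a\le i<b$. A pair is \emph{relevant} if it is active at some scale.
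\end{definition}

\begin{lemma}\label{lem:basis}
We have $H_i(K(P,w)_t)=0$ for $i\ge2$. The cycles $p,a,a+1,\dots,b,p$, for $(a,b)$ active at $t$, form a basis of $H_1(K(P,w)_t)$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the full subcomplexes on $\{1,\dots,n\}$ and on $U=\{i\mid g_i\le t\}$. Neither has homology in positive degrees, by Corollary~\ref{cor:tree}. If $U=\emptyset$, then $p$ is isolated or absent and there is nothing more to prove. Otherwise $K(P,w)_t$ is the union of $X$ and the cone on $Y$ with apex $p$. The Mayer--Vietoris sequence gives the vanishing statement, and identifies $H_1(K(P,w)_t)$ with the kernel of $H_0(Y)\to H_0(X)$.

By \eqref{eq:monotone}, each component of $X$ or $Y$ meets $U$ in a run of consecutive elements of $U$. Also by \eqref{eq:monotone}, the ends of a gap $(a,b)$ are connected in $Y$ exactly when $d_w(a,b)\le t$. They are connected in $X$ exactly when $d_w(i,i+1)\le t$ for $a\le i<b$. So the classes $[b]-[a]$ of the active gaps form a basis of the kernel. Up to sign, they are the images of the stated cycles.
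\end{proof}

A relevant pair $(a,b)$ has $b\ge a+2$. The scales at which it is active form a half-open interval with right endpoint
\[\omega(a,b)=\min\{d_w(a,b),\,g_{a+1},\dots,g_{b-1}\}.\]
We say that $(a',b')$ \emph{contains} $(a,b)$ if $[a,b]\subseteq[a',b']$.

\begin{lemma}\label{lem:nested}
Let $(a,b)$ and $(a',b')$ be relevant.
\begin{enumerate}[(i)]
\item If $[a,b]$ and $[a',b']$ share more than one point, then one pair contains the other.
\item If $(a',b')$ contains $(a,b)$ and is active at $t$, then $d_w(a,a+1)\le t<\omega(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $(a',b')$ is a gap at $t'$ and $(a,b)$ is a gap at some $t\ge t'$. Then neither $a'$ nor $b'$ lies strictly between $a$ and $b$, and the claim follows.

In (ii), the lower bound is part of the definition of an active gap. The upper bound is clear if the pairs are equal. If they are not, one of $a,b$ lies strictly between $a'$ and $b'$, so $t<\max(g_a,g_b)<\omega(a,b)$.
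\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:basis}, the higher barcodes are empty and $\|\hB_1(P,w)\|$ is the sum of the lengths of the intervals on which the relevant pairs are active. Let $N=d(p,P\setminus\{p\})$, and fix $j$ with $f_j=N$. Split the sum as $A_-+A_0+A_+$, according to whether $b\le j$, $a<j<b$, or $j\le a$. We claim that
\begin{equation}\label{eq:right}
2A_++A_0\le (x_n-x_j)-f_n+N.
\end{equation}
Reflecting the line then gives $2A_-+A_0\le(x_j-x_1)-f_1+N$. Since $x_n-x_1\le f_1+f_n$, adding the two inequalities proves the theorem.

To prove \eqref{eq:right}, put $h_i=u_i-g_i=x_i-f_i-w(p)$. This sequence is nondecreasing by the triangle inequality, and the right side of \eqref{eq:right} is $h_n-h_j$. We estimate $A_+$ and $A_++A_0$ separately.

Let $\mathcal M$ be the set of relevant pairs $(a,b)$ with $a\ge j$ which contain no other relevant pair. Each pair contributing to $A_+$ contains a member of $\mathcal M$. At a given scale, at most one gap contains a given member of $\mathcal M$. Lemma~\ref{lem:nested}(ii) and the bound $\omega(a,b)\le d_w(a,b)$ therefore give
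\begin{equation}\label{eq:first}
A_+\le\sum_{(a,b)\in\mathcal M}\bigl(\omega(a,b)-d_w(a,a+1)\bigr)\le\sum_{(a,b)\in\mathcal M}(u_b-u_{a+1}).
\end{equation}

For $i>j$, let $c_i$ be the measure of the set of scales at which some active gap has right end $i$. There is at most one such gap at each scale, so
\begin{equation}\label{eq:second}
A_++A_0=\sum_{i>j}c_i.
\end{equation}
Every scale counted by $c_i$ lies in $[g_i,g_{i-1})$. As $u$ and $h$ are nondecreasing,
\begin{equation}\label{eq:crude}
c_i\le\max(g_{i-1}-g_i,0)\le h_i-h_{i-1}.
\end{equation}

More is true inside a pair $(a,b)\in\mathcal M$. By minimality and Lemma~\ref{lem:nested}(i), we have $c_i=0$ for $a<i<b$, and every relevant pair with right end $b$ contains $(a,b)$. Lemma~\ref{lem:nested}(ii) then gives $c_b\le\omega(a,b)-g_b\le g_{a+1}-g_b$. Thus
\begin{equation}\label{eq:fine}
(u_b-u_{a+1})+\sum_{i=a+2}^bc_i\le h_b-h_{a+1}=\sum_{i=a+2}^b(h_i-h_{i-1}).
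\end{equation}
For $(a,b)\in\mathcal M$, the sets $\{a+2,\dots,b\}$ are disjoint subsets of $\{j+1,\dots,n\}$, again by Lemma~\ref{lem:nested}(i). Sum \eqref{eq:fine} over $\mathcal M$, and add \eqref{eq:crude} for each remaining $i>j$. By \eqref{eq:first} and \eqref{eq:second}, we obtain $2A_++A_0\le h_n-h_j$.
\end{proof}

\subsection{Inference from an Arbitrary Sample}
\begin{theorem}\label{thm:galled}
Let $S$ be a sample of a history $\eh$ indexed by a galled tree $G$.
\begin{enumerate}[(i)]
\item There is a map $\phi:\B_1(S)\to\Rec^G$, injective if $S=V$, such that
\[\sum_{I\in\phi^{-1}(p)}\len(I)\le\tfrac12\N(p)\qquad\text{for all }p\in\Rec^G.\]
In particular, any $m$ intervals of $\B_1(S)$ have total length at most $\frac12\sum_{j\le m}\tau_j(\eh)$.
\item $\B_i(S)=\emptyset$ for $i\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:clone}(i), a block with the single recombinant $p$ is almost linear with distinguished point $p$. In the decomposition of Proposition~\ref{prop:blocks}, let $\phi$ send the intervals from this block to $p$. Theorem~\ref{thm:linear} gives the displayed inequality and (ii). Any $m$ intervals are assigned to at most $m$ recombinants, which gives the last sentence of (i). If $S=V$, the weight is zero. Injectivity then holds because the first Vietoris--Rips barcode of an almost linear space has at most one interval \cite[Theorem 6.13(ii)]{LRR}.
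\end{proof}

\begin{example}[Every Partition Gives Equality]\label{ex:partition}
Let $\epsilon_1\le\dots\le\epsilon_m$ be positive integers with sum $N$. Take a directed path with vertices $0,1,\dots,2m$ and $\eh_0=\emptyset$. Let $N$ mutations originate at vertex $2j-1$, and $\epsilon_j$ at vertex $2j$. Add a recombinant $p$ of $0$ and $2m$ which carries exactly the mutations originating at even vertices. Then
\[f_0=N,\qquad f_{2j-1}=f_{2j-2}+N,\qquad f_{2j}=f_{2j-1}-\epsilon_j,\]
so $\N(p)=N$. Put $\epsilon_{m+1}=N$, and define
\[w(p)=0,\qquad w(2j)=f_{2j}-\epsilon_{j+1},\qquad w(2j-1)=w(2j).\]
This weight is Lipschitz, since $0\le w(i)\le f_i$ and $w(2j)-w(2j-2)=N-\epsilon_{j+1}$. Give each vertex $i$ a clonal child with $w(i)$ new mutations. Let $S$ consist of these children and $p$. Then $d(v,S)=w(v)$ on the cycle.

The numbers $t_j=g_{2j}$ are nondecreasing, and for $1\le j\le m$ we have
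\begin{align*}
d_w(2j-2,2j-1)&=t_j, & d_w(2j-1,2j)&=t_j+\epsilon_j-\epsilon_{j+1}\le t_j,\\
d_w(2j-2,2j)&=t_j+\epsilon_j, & g_{2j-1}&=t_j+\epsilon_j.
\end{align*}
So $(2j-2,2j)$ is active exactly on $[t_j,t_j+\epsilon_j)$, and its cycle is coned off by $p$ at scale $t_j+\epsilon_j$. These lengths already sum to $N$, so by Theorem~\ref{thm:linear} no other pair is relevant. By Lemma~\ref{lem:basis}, $\B_1(S)$ consists of $m$ intervals, of lengths $\epsilon_1/2,\dots,\epsilon_m/2$. For $m=1$ the weight is zero, so equality also occurs for complete samples.
\end{example}

\section{Removing the Galled Tree Assumption}\label{sec:general}

In Sections~\ref{sec:lengths} and~\ref{sec:first}, $\eh$ is a history with $k$ recombinants in all, and we use the notation of Section~\ref{sec:histories}. In Section~\ref{sec:inference} we apply the results to each block.

\subsection{Lengths of Intervals in All Degrees}\label{sec:lengths}
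\begin{proposition}\label{prop:length}
For any weight $w$ on $V$ and any $i\ge1$, each interval of $\hB_i(V,w)$ has length at most $\sum_{j\ge i}\tau_j(\eh)$. In particular, $\hB_i(V,w)=\emptyset$ for $i>k$.
\end{proposition}

Call an index $l\in\{1,\dots,k\}$ \emph{new} if $d(p_l,V_{l-1})>0$.

\begin{lemma}\label{lem:vanish}
If exactly $c$ indices are new, then $H_i(K(V,w)_t)=0$ for all $i>c$, all weights $w$, and all $t$.
\end{lemma}

\begin{proof}
Let $c_l$ be the number of new indices up to $l$. We prove by induction that $H_i(K(V_l,w)_t)=0$ for all $i>c_l$ and all weights $w$ on $V_l$. For $l=0$ this is Corollary~\ref{cor:tree}.

Let $l\ge1$. By Lemma~\ref{lem:regular} we may assume that $w$ is Lipschitz. By Lemmas~\ref{lem:clone} and~\ref{lem:wedge} and Corollary~\ref{cor:tree}, we may then replace $V_l$ by $P=V_{l-1}\cup\{p_l\}$. Let $X=K(V_{l-1},w)_t$.

Suppose $l$ is not new, and let $w'$ be obtained from $w$ by setting $w'(p_l)=\infty$. Then $\overline{w'}=w$ on $P$. So $K(P,w)_t\simeq X$, and the induction hypothesis applies.

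Suppose $l$ is new, so that $i-1>c_{l-1}\ge0$. If $p_l$ is absent or isolated, the induction hypothesis again applies. Otherwise, its link $Y$ is a nonempty full subcomplex of $X$, and there is an exact sequence
\[H_i(X)\longrightarrow H_i(K(P,w)_t)\longrightarrow H_{i-1}(Y).\]
Both $X$ and $Y$ come from weights on $V_{l-1}$, so both outer terms vanish.
\end{proof}

\begin{lemma}\label{lem:new}
Suppose some spanning tree of the complete graph on $V$ contains $F$ and has exactly $c$ edges of positive length outside $F$. Then at most $c$ indices are new.
\end{lemma}

\begin{proof}
For $x\in V$, let $\mu(x)$ be the least $j$ with $d(x,T_j)=0$. If $x\in T_l$ and $\mu(x)<l$, then $d(x,p_l)=0$ by Lemma~\ref{lem:clone}(ii). In that case $l$ is not new and $\mu(x)=\mu(p_l)$.

Define $\lambda(l)=l$ if $l$ is zero or new, and $\lambda(l)=\lambda(\mu(p_l))$ otherwise. By the preceding paragraph, $\lambda(\mu(x))=\lambda(l)$ for all $x\in T_l$. So $\lambda\circ\mu$ is constant on clone trees. It also agrees on vertices at distance zero. It is therefore constant on each of the $c+1$ components left when the $c$ edges are deleted from the spanning tree. But it takes as values $0$ and all the new indices.
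\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
We delete mutations, as in \cite[Section 7.2]{LRR}. List the edges of $\Theta\setminus F$ as $e_1,\dots,e_k$, with $e_j$ of length $\tau_j(\eh)$. Let $M$ be the set of mutations which separate the endpoints of some $e_j$ with $j\ge i$. Then $|M|\le\sum_{j\ge i}\tau_j(\eh)$.

The sets $\eh_v\setminus M$ form a history indexed by $G$, whose pseudometric $d'$ satisfies $d'\le d\le d'+|M|$. Let $K'_t$ be the complex defined by $d'$ and $w$. At most $i-1$ edges of $\Theta\setminus F$ have positive $d'$-length, so $H_i(K'_t)=0$ by Lemmas~\ref{lem:vanish} and~\ref{lem:new}. Since
\[K(V,w)_t\subseteq K'_t\subseteq K(V,w)_{t+|M|},\]
no interval of $\hB_i(V,w)$ contains both $t$ and $t+|M|$.
\end{proof}

\subsection{Total Length and Size of the First Barcode}\label{sec:first}
Let $w$ be a Lipschitz weight on $V$, and write $K_t=K(V,w)_t$. Let $\Gamma$ be a subgraph of $K_t$ containing every edge of $F$ that lies in $K_t$. Say that an edge of $K_t$ \emph{reduces} if, as a chain, it differs by a boundary in $K_t$ from a chain in $\Gamma$.

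\begin{lemma}\label{lem:reduce}
Every edge of $K_t$ with both ends in one clone tree reduces. If all edges $xp_l$ of $K_t$ with $l\ge1$ and $x\in V_{l-1}$ reduce, then $H_1(\Gamma)\to H_1(K_t)$ is surjective.
\end{lemma}

\begin{proof}
If $xz$ is an edge of $K_t$ and $d(x,z)=d(x,y)+d(y,z)$, then Lemma~\ref{lem:triangle} lets us replace $xz$ by $xy+yz$. Within a clone tree, repeating this step replaces an edge by a path in $F$. By Lemma~\ref{lem:clone}(ii), it also replaces an edge $xz$ with $x\in V_{l-1}$ and $z\in T_l\setminus\{p_l\}$ by $xp_l+p_lz$. So under the hypothesis, every edge reduces.
\end{proof}

\begin{proposition}\label{prop:total}
For every Lipschitz weight $w$ on $V$, we have $\|\hB_1(V,w)\|\le2k\,\nu(\eh)$.
\end{proposition}

\begin{proof}
Fix a recombinant $p$. For $v\ne p$, let $v^-$ be the neighbor of $v$ on the path to $p$ in $\Theta$, and put
\[\delta_p(v)=d(p,v^-)+d(v^-,v)-d(p,v).\]
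This is twice the number of mutations which separate $v^-$ from both $p$ and $v$. Suppose a mutation separates the endpoints of $s\ge1$ edges of $\Theta$. If $v^-v$ is one of these edges with the fewest steps from $p$, the mutation does not separate $v^-$ from $p$. So it contributes at most $2(s-1)$ to $\sum_v\delta_p(v)$. By Lemma~\ref{lem:clone}(i), it contributes at least $s-1$ to $\nu(\eh)$. Hence
\begin{equation}\label{eq:excess}
\sum_{v\ne p}\delta_p(v)\le2\nu(\eh).
\end{equation}

Let $\Gamma$ consist of the edges of $\Theta$ in $K_t$, together with the edges $pv$ for which $p$ is a recombinant and
\begin{equation}\label{eq:bad}
d_w(p,v)\le t<d_w(p,v)+\delta_p(v).
\end{equation}
If $p$ is a recombinant and $pv$ is an edge of $K_t$ outside $\Gamma$, then $\{p,v^-,v\}\in K_t$ by Lemma~\ref{lem:triangle}. We may then replace $pv$ by $pv^-+v^-v$. By induction along $\Theta$, every edge at a recombinant reduces.

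Lemma~\ref{lem:reduce} now gives $\dim H_1(K_t)\le\dim H_1(\Gamma)$. As $\Theta$ is a tree, this is at most the number of pairs $(p,v)$ satisfying \eqref{eq:bad}. Integrate over $t$ and apply \eqref{eq:excess} to each of the $k$ recombinants.
\end{proof}

\begin{proposition}\label{prop:count}
If $G$ has no cut vertex and $k\ge1$, then $\hB_1(V,0)$ has at most $k(5k-3)/2$ intervals.
\end{proposition}

\begin{proof}
Call a vertex an \emph{end} if it has degree at most one in $F$. Every vertex has degree at least two in $G$, so an end is a recombinant or the parent of one. Thus $V_{l-1}$ contains at most $2k+l-1$ ends.

Fix $j<l$, and realize $T_j$ as a metric tree, contracting edges of length zero. The closed balls of radius $d(x,p_l)$ about its vertices $x$ meet pairwise, by the triangle inequality. By the Helly property for subtrees, they have a common point $c$. The segments from $c$ to the ends of $T_j$ cover the tree, and vertices $x,x'$ on one segment satisfy
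\begin{equation}\label{eq:ray}
d(x,x')\le\max\{d(x,c),d(x',c)\}\le\max\{d(x,p_l),d(x',p_l)\}.
\end{equation}
On each segment choose a vertex $x^*$ nearest to $p_l$. Let $\Delta$ be the graph obtained by adding all the edges $x^*p_l$ to $F$, for all $j<l$. It is connected and $F$ has $k+1$ components, so
\[\dim H_1(\Delta)\le\sum_{l=1}^k(2k+l-1)-k=\frac{k(5k-3)}2.\]

Let $\Gamma_t=\Delta\cap K_t$, where now $w=0$. Suppose $xp_l\in K_t$ with $x\in V_{l-1}$, and let $x^*$ be the vertex chosen for $p_l$ on a segment containing $x$. Then $\{x,x^*,p_l\}\in K_t$ by \eqref{eq:ray}, so $xp_l$ reduces. By Lemma~\ref{lem:reduce}, $H_1(\Gamma_t)\to H_1(K_t)$ is surjective for all $t$.

All distances are integers. The number of intervals starting at an integer $t$ is the dimension of the cokernel of $H_1(K_{t-1})\to H_1(K_t)$. This cokernel is a quotient of $H_1(\Gamma_t)/H_1(\Gamma_{t-1})$. The dimensions of the latter spaces sum to $\dim H_1(\Delta)$.
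\end{proof}

\subsection{Inference for Graphs of Any Level}\label{sec:inference}
\begin{theorem}\label{thm:general}
Let $S$ be a sample of a history $\eh$ indexed by a phylogenetic graph $G$ of level $k\ge1$.
\begin{enumerate}[(i)]
\item For $i\ge1$, every interval of $\B_i(S)$ has length at most $\frac12\max_L\sum_{j\ge i}\tau_j(\eh^L)$, where $L$ runs over the blocks. In particular, $\B_i(S)=\emptyset$ for $i>k$.
\item $\|\B_1(S)\|\le\sum_L|\Rec^L|\,\nu(\eh^L)\le k\,\nu(\eh)$.
\item $\B_1(V)$ has at most $\frac12(5k-3)\,|\Rec^G|$ intervals.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:length}, \ref{prop:total} and~\ref{prop:count} to the blocks in Proposition~\ref{prop:blocks}. By Lemma~\ref{lem:cut}, both total novelty and the number of recombinants add over blocks.
\end{proof}

By Example~\ref{ex:partition}, no bound like (iii) holds for arbitrary samples. In each of the next three examples, all recombinants have as parents the two ends of a single path of the clone forest, so the graph is one block.

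\begin{example}[Equality in Every Degree]\label{ex:sphere}
Let $1\le i\le k$ and $s=k-i+1$. Take disjoint sets $A_0,\dots,A_i$ of size $s$, with union $A$. Start with a directed path whose genomes are $X_j=A_0\cup\dots\cup A_{j-1}$ for $0\le j\le i+1$. Add $i$ recombinants with genomes $Y_j=A\setminus X_j$ for $1\le j\le i$. Add $s-1$ more, whose genomes are the intermediate sets of a maximal chain from $\emptyset$ to $Y_i=A_i$.

There are $k$ recombinants, and all genomes are distinct. The chain supplies $s$ edges of length one which form a forest together with $F$. The greedy construction of $\Theta$ thus gives $\tau_i=\dots=\tau_k=1$, and the bound in (i) is $s/2$.

Let $S$ consist of the $X_j$ and $Y_j$. These form $i+1$ complementary pairs at distance $(i+1)s$, and all other distances in $S$ are at most $is$. For $is\le t<(i+1)s$, the complex $K(V,w_S)_t$ is therefore the boundary of the $(i+1)$-dimensional cross-polytope. So $\B_i(S)$ has an interval of length $s/2$. When $i=k$ the sample is complete.
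\end{example}

\begin{example}[Dependence on the Level]\label{ex:codes}
We place the Reed--Solomon configuration of \cite[Section 2.1]{KM} in a history. Fix $h\ge1$ and a prime power $q>\max(h,2)$. Let $J$ be a set of size $q$ disjoint from $\mathbb F_q^2$. Take a root with empty genome and one clone with genome $J\cup\mathbb F_q^2$. Consider two families of polynomials over $\mathbb F_q$: those of degree less than $h$, and the monic ones of degree $h$. For each such polynomial $\pi$, add a recombinant with genome $J\cup\{(x,\pi(x))\mid x\in\mathbb F_q\}$. Then $k=2q^h$. Joining every recombinant to the root shows that $\nu(\eh)\le2qk$.

Two recombinants are at distance $2(q-a)$, where $a$ is the number of points at which their polynomials agree. Within a family, $a\le h-1$. Between the families, $a\le h$, and each polynomial has exactly $\binom qh$ partners with $a=h$. The root and the clone are at distance at least $2q$ from all other vertices. So for $2(q-h)\le t<2(q-h)+2$, the complex $K(V,0)_t$ is a fixed bipartite graph with $2q^h$ vertices and $q^h\binom qh$ edges, together with two isolated vertices.

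Hence $\B_1(V)$ has at least $q^h\bigl(\binom qh-2\bigr)$ intervals of length at least one. There is thus a constant $c_h>0$ such that, for all large $q$,
\[|\B_1(V)|\ge c_h\,k\,|\Rec^G|\qquad\text{and}\qquad\|\B_1(V)\|\ge c_h\,k^{1-1/h}\,\nu(\eh).\]
So (iii) is optimal up to a constant, and the exponent of $k$ in (ii) cannot be lowered.
\end{example}

\begin{example}[Three Intervals from Two Recombinants]\label{ex:three}
Take disjoint sets $A,B,C,D$ with $|A|=|B|=5$ and $|C|=|D|=2$, and four-element subsets $A'\subset A$ and $B'\subset B$. Write unions by juxtaposition. From the root grow two clonal paths, $\emptyset\to A\to AC$ and $\emptyset\to B\to BD$. Let $p=A'BC$ and $p'=AB'D$ be recombinants of $AC$ and $BD$. The pairs at distance at most $6$ are the four clonal edges and
\[\{p,AC\},\quad\{p,B\},\quad\{p',A\},\quad\{p',BD\},\quad\{p,p'\}.\]
This graph is connected and has seven vertices, nine edges, and no triangle. So $H_1(K(V,0)_6)$ has dimension three, and $\B_1(V)$ has at least three intervals.
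\end{example}

\section{Discussion}\label{sec:discussion}

\subsection{What a Barcode Certifies}
Under the infinite sites assumption alone, an interval of length $\ell$ in $\B_i(S)$, $i\ge1$, certifies that some block contains at least $i$ recombinants. It also certifies that the novelty profile of this block sums to at least $2\ell$ after its $i-1$ largest entries are discarded. Nothing need be known about how $S$ was chosen. By contrast, Example~\ref{ex:partition} shows that no number of intervals in $\B_1(S)$ certifies a second recombination event.

These bounds are one-sided. As observed in \cite{CCR,LRR}, a recombination event may leave no trace in the barcodes of positive degree, and our results do not change this.

\subsection{Directions for Further Work}
Example~\ref{ex:codes} determines the best coefficient in Theorem~\ref{thm:general}(ii) only up to a factor $k^{o(1)}$. The best constant in Theorem~\ref{thm:general}(iii) is also open. For a complete history with two recombinants, our results place the largest possible number of intervals between three and seven. Finally, in Example~\ref{ex:sphere} an interval of length $\ell$ in degree $i$ comes with total novelty $2i\ell$. We do not know whether this much total novelty is always necessary.

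\end{document}
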